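\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8truecm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}[1]{\mathbf{1}_{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\hZ}{\widehat{Z}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Lipschitz estimates for the rate function]
{Lipschitz estimates for the rate function\\ of the simple random walk on supercritical percolation clusters}
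\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple random walk on the infinite cluster of supercritical bond percolation on $\Z^d$ satisfies a quenched large deviation principle.
Kubota proved that its Lyapunov exponents, and its rate function in the interior of the effective domain, are continuous in the percolation parameter $p$.
We show that the logarithm of the Lyapunov exponent is Lipschitz in $p$ on each interval $[p_0,1]$ with $p_0>p_c$.
The Lipschitz constant depends neither on the direction nor on the killing rate $\lambda\in(0,\infty)$.
It follows that the rate function is locally Lipschitz in the interior of its effective domain, and right-continuous in $p$ at every point of $\R^d$.
We also prove that the Lipschitz bound does not extend up to the boundary of the domain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
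Let $d\geq2$.
Under $\P_p$, the nearest-neighbor edges $e$ of $\Z^d$ are independently \emph{open} ($\omega(e)=1$) with probability $p$ and \emph{closed} ($\omega(e)=0$) otherwise.
For $p$ above the critical value $p_c$, there is almost surely exactly one infinite open cluster $\cC_\infty$.
We write $a\sim b$ if $\{a,b\}$ is an open edge, $\deg(a)$ for the number of open edges at $a$, and $\cO$ for the set of vertices of positive degree.
The \emph{chemical distance} $d_\omega(a,b)$ is the graph distance in the open subgraph.

Under $P_\omega^a$, $a\in\cO$, the \emph{simple random walk} $(X_j)_{j\geq0}$ starts at $a$ and crosses at each step a uniformly chosen open edge at its current position.
If $H(b)$ is the hitting time of $b$, the \emph{travel cost} with killing rate $\lambda>0$ is
\[
 a_\lambda(a,b):=-\log E_\omega^a\bigl[e^{-\lambda H(b)}\1{\{H(b)<\infty\}}\bigr].
\]
Its growth rate governs the large deviations of the walk.

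\begin{prop}[{\cite[Theorems~1.2 and 1.3]{Kub12}}]\label{prop:ldp}
Let $p\in(p_c,1]$.
For each $\lambda>0$ there is a norm $\alpha_\lambda^p$ on $\R^d$, the Lyapunov exponent, which is invariant under permutations and reflections of the coordinates and satisfies the following.
Almost surely on $\{0\in\cC_\infty\}$, we have $a_\lambda(0,x)=\alpha_\lambda^p(x)+o(\|x\|_1)$ as $x\to\infty$ in $\cC_\infty$, and the law of $X_n/n$ under $P_\omega^0$ satisfies the large deviation principle with rate function
\begin{align}\label{eq:rate}
 I^p(x):=\sup_{\lambda>0}(\alpha_\lambda^p(x)-\lambda),\qquad x\in\R^d.
\end{align}
\end{prop}

The \emph{time constant} $\mu^p$ is the norm on $\R^d$ such that, for $x\in\Z^d$ and almost surely on $\{0\in\cC_\infty\}$, $d_\omega(0,nx)/n\to\mu^p(x)$ along those $n$ with $nx\in\cC_\infty$; see \cite{GM04}.
Let $[y]$ be an $\ell^1$-closest point to $y$ in $\cC_\infty$.

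\begin{prop}[{\cite[Propositions~2.3 and 4.2, Corollary~4.3]{Kub18}}]\label{prop:known}
Let $p\in(p_c,1]$.
\begin{enumerate}
\item For $\lambda>0$ and $x\in\Z^d$, $a_\lambda([0],[nx])/n\to\alpha_\lambda^p(x)$ almost surely.
\item For $x\in\R^d$, $\alpha_\lambda^p(x)/\lambda\to\mu^p(x)$ as $\lambda\to\infty$.
\item $I^p(x)\leq\log(2d)$ if $\mu^p(x)\leq1$, and $I^p(x)=\infty$ otherwise.
\end{enumerate}
\end{prop}

\subsection{Main results}
Kubota \cite[Theorems~1.4 and 1.5]{Kub18} proved that $\alpha_\lambda^p(x)$ is continuous in $p$ for each fixed $\lambda>0$, and that $I^p(x)$ is continuous in $p$ wherever $\mu^p(x)<1$.
His proof gives no modulus of continuity.
Our first result is a Lipschitz bound, in relative terms, with one constant for all killing rates.

\begin{thm}\label{thm:lyap}
Let $p_0\in(p_c,1)$.
There is $C=C(d,p_0)<\infty$ such that for all $p_0\leq p\leq q\leq1$, $\lambda>0$ and $x\in\R^d\setminus\{0\}$,
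\[
 -C(q-p)\leq\log\frac{\alpha_\lambda^q(x)}{\alpha_\lambda^p(x)}\leq\frac{C(q-p)}{1+\lambda}.
\]
\end{thm}

The uniformity in $\lambda$ allows us to compare rate functions on the whole space.

\begin{thm}\label{thm:rate}
Let $p_0\in(p_c,1)$.
There is $C=C(d,p_0)<\infty$ such that for all $p_0\leq p\leq q\leq1$ and $x\in\R^d$,
\begin{align}\label{eq:sandwich}
 I^p\bigl(e^{-C(q-p)}x\bigr)\leq I^q(x)\leq e^{C(q-p)}I^p(x).
\end{align}
If in addition $\mu^p(x)\leq1-\epsilon$ for some $\epsilon\in(0,1)$, then
\begin{align}\label{eq:lip}
 |I^p(x)-I^q(x)|\leq\frac{C}{\epsilon}\,\|x\|_1^2\,(q-p).
\end{align}
\end{thm}

\begin{cor}\label{cor:rate}
The map $(p,x)\mapsto I^p(x)$ is locally Lipschitz on the set $\{(p,x)\in(p_c,1]\times\R^d:\mu^p(x)<1\}$.
For every $x\in\R^d$, the map $p\mapsto I^p(x)\in[0,\infty]$ is right-continuous on $(p_c,1)$, and it is continuous at each $p\in(p_c,1]$ with $\mu^p(x)\neq1$.
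\end{cor}

One might hope that \eqref{eq:lip} holds with a constant independent of $\epsilon$. This is false.

\begin{thm}\label{thm:sharp}
For every $p_0\in(p_c,1)$,
\[
 \sup\biggl\{\frac{I^p(x)-I^q(x)}{q-p}:p_0\leq p<q\leq1,\ \mu^p(x)<1\biggr\}=\infty.
\]
\end{thm}

\begin{rem}
Suppose that $\mu^p(x)=1$.
If $\mu^{p'}(x)>1$ for all $p'<p$, then left-continuity fails at $p$ by Proposition~\ref{prop:known}-(3).
The only other possibility is that $\mu^{p'}(x)=1$ on an interval to the left of $p$.
There \eqref{eq:sandwich} allows at most countably many jumps, but we do not know that there are none.
We also leave open the best dependence on $\epsilon$ in \eqref{eq:lip}, and differentiability in $p$.
\end{rem}

We now compare these results with earlier work.
For the time constant, continuity in $p$ is due to Garet, Marchand, Procaccia and Th\'eret \cite{GMPT17}.
Dembin \cite{Dem21} obtained a Lipschitz bound up to a logarithm, and Cerf and Dembin \cite{CD22} removed the logarithm.
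Can, Nakajima and Nguyen \cite{CNN23} found a shorter proof, which was adapted to continuum percolation in \cite{DG26}.
The theorem of Cerf and Dembin is the limit $\lambda\to\infty$ of Theorem~\ref{thm:lyap}, which reads
\begin{align}\label{eq:mu}
 e^{-C(q-p)}\mu^p(x)\leq\mu^q(x)\leq\mu^p(x).
\end{align}
The opposite limit $\lambda\to0$ is expected to be described by the diffusivity of the walk.
Gu and Zhao \cite{GZ25} proved that the diffusivity is smooth in $p$; their theorem and ours concern different quantities, and we do not use theirs.
Lipschitz estimates are also known for the walk in a Bernoulli potential \cite{Kub22}, where no edge is ever removed, and for the frog model \cite{CKN24}.
For the present model, we know of no earlier modulus of continuity, even for one value of $\lambda$.

Our proof uses Russo's formula and estimates the influence of an edge at the first scale $R$ at which it is surrounded by a good annulus.
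For $R$ larger than $\lambda^{-1/2}$, we reroute paths and sum over the edges by a lattice animal bound.
This part follows the scheme of \cite{CNN23}; see also \cite{Kub22}.
Used at all scales, it would lose powers of $1/\lambda$, whereas $\alpha_\lambda^p$ is only of order $\sqrt\lambda$ for small $\lambda$.
The main new step concerns $R$ smaller than $\lambda^{-1/2}$.
There we bound the influence by a power of $R$ times a local entropy, which may be computed \emph{after resampling} the inside of the annulus.
The resampling makes this entropy independent of the event that the previous scale was bad.
Moreover, the local entropies add up to at most a constant times the travel cost.

This step needs a Harnack inequality with a polynomial constant.
Barlow \cite{Bar04} proved a much stronger Harnack inequality for fixed $p$.
We need estimates that are uniform in $p$ and depend on an annulus only, so we give a direct proof.
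It combines Moser's estimate for the logarithm of a solution \cite{Mos61} with an extension of functions from the cluster to the lattice, in the spirit of Armstrong and Dario \cite{AD18}.

\subsection{Organization of the paper}
Section~\ref{sect:prelim} contains the percolation estimates, the Harnack inequality and a modified travel cost suited to Russo's formula.
Theorem~\ref{thm:lyap} is proved in Section~\ref{sect:lyap}.
The results on the rate function are deduced in Section~\ref{sect:rate}.

The following conventions are used throughout.
Distances and diameters are taken in the $\ell^\infty$-norm, and $B(x,r):=\{y\in\Z^d:\|y-x\|_\infty\leq r\}$.
The \emph{edges of} a set are those with both endpoints in it.
A set of vertices is \emph{connected} if it is so in the full lattice.
The first coordinate vector is $\xi_1$, and
\[
 m:=e^\lambda-1.
\]
We fix $p_0\in(p_c,1)$, and all percolation parameters lie in $[p_0,1]$.
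The constants $c,C\in(0,\infty)$ depend only on $d$ and $p_0$ and may change from line to line, while $C_\lambda$ may also depend on $\lambda$.
For $R\geq2$, constant factors are often absorbed in $R^C$.

\section{Preliminaries}\label{sect:prelim}

\subsection{Some estimates for percolation}
For an integer $r\geq1$, a vertex $y$ has an \emph{$r$-arm} if an open path joins it to a vertex at distance $r$.
This depends only on the edges of $B(y,r)$.
Let $A(x,r)$ be the event that
\begin{enumerate}
\item[(A1)] some vertex of $B(x,r)$ has a $2r$-arm, and
\item[(A2)] any two vertices of $B(x,2r)$ with $r$-arms are joined by an open path in $B(x,4r)$.
\end{enumerate}
It depends only on the edges of $B(x,4r)$.
On $A(x,r)$, let $\cK(x,r)$ be the component of the open subgraph of $B(x,4r)$ that contains the vertices in (A2).
By considering the vertex in (A1), we see that whenever the relevant events occur,
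\begin{align}\label{eq:overlap}
 \cK(x,r)\text{ meets }\cK(x,2r),\text{ and it meets }\cK(x',r)\text{ if }\|x-x'\|_\infty\leq r.
\end{align}
The next estimate is standard for fixed $p$. We obtain its uniformity from a finite-size criterion.

\begin{lem}\label{lem:A}
For all $p\in[p_0,1]$ and $r\geq1$,
\[
 \P_p(A(0,r)^c)+\P_p(B(0,r)\cap\cC_\infty=\emptyset)\leq Ce^{-cr^{1/7}}.
\]
\end{lem}
\begin{proof}
Put $\pi_p(r):=\P_p(A(0,r)^c)$.
For fixed $p>p_c$, with probability tending to one as $r\to\infty$, the open subgraph of $B(0,4r)$ has only one component of diameter at least $r$ \cite[Theorem~7.61 and Lemma~7.104]{Gri99}, and $B(0,r)$ meets $\cC_\infty$.
Hence $\pi_p(r)\to0$.

Let $R\geq100$ and $r:=\lfloor R/100\rfloor$.
Call the points $y\in r\Z^d\cap B(0,4R-4r)$ \emph{sites}, and call $y$ bad if $A(y,r)$ fails.
The number of sites is bounded, and sites at distance more than $8r$ are bad independently.
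So, outside an event of probability $C_*\pi_p(r)^2$ with $C_*=C_*(d)\geq1$, all bad sites lie in one cube $\Lambda=B(y_0,8r)$.
Since $d\geq2$, the sites outside $\Lambda$ form a connected subset of the lattice $r\Z^d$.
By \eqref{eq:overlap}, the union $\cK$ of their graphs $\cK(y,r)$ is a connected open subgraph of $B(0,4R)$.
It contains a vertex of $B(0,R)$ and a vertex outside $B(0,3R)$, so (A1) holds at scale $R$.
An $R$-arm from $B(0,2R)$ contains a vertex within distance $r$ of a site outside $\Lambda$.
That vertex has an $r$-arm and so belongs to $\cK$.
Thus (A2) holds at scale $R$, and we have shown that
\[
 C_*\pi_p(R)\leq\bigl(C_*\pi_p(\lfloor R/100\rfloor)\bigr)^2.
\]
Given $p_1\in[p_0,1]$, choose $r_0$ such that $C_*\pi_p(r)<e^{-1}$ for $r_0\leq r<100r_0$ and $p=p_1$.
These finitely many inequalities persist for $p$ near $p_1$.
For such $p$, induction gives $C_*\pi_p(R)\leq e^{-2^j}$ when $100^jr_0\leq R<100^{j+1}r_0$.
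Since $2^7>100$ and $[p_0,1]$ is compact, the bound on $\pi_p$ follows.
Finally, by \eqref{eq:overlap}, $B(0,r)$ meets $\cC_\infty$ if $A(0,2^jr)$ occurs for all $j\geq0$.
\end{proof}

We also need a version of the greedy lattice animal bound of \cite{CGGK93,Mar02}.

\begin{lem}\label{lem:animal}
Let $r,s\geq1$ be integers.
For $x\in\Z^d$, let $D(x)$ be an event that depends only on the edges of $B(x,r)$ and has probability at most $\pi$.
For each $x_0\in\Z^d$ there is a random variable $Y\geq0$, with $\P_p(Y>t)\leq e^{-t}$ for $t\geq0$, such that every finite connected set $\Gamma\ni x_0$ satisfies
\[
 \sum_{x\in\Gamma}\1{D(x)}\leq Cr^d\bigl\{(1+\pi s^d)(1+\#\Gamma/s)+Y\bigr\}.
\]
\end{lem}
\begin{proof}
Partition $\Z^d$ into cubes of side $s$.
There are at most $(2d)^{2k}$ connected unions $U$ of $k$ cubes that contain $x_0$.
The events $D(x)$ are independent within each of the $J:=(2r+1)^d$ residue classes modulo $2r+1$.
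By H\"older's inequality, $\E_p[\exp(J^{-1}\sum_{x\in U}\1{D(x)})]\leq\exp(2\pi s^dk)$.
Markov's inequality and a union bound show that
\[
 Y:=\sup_{k\geq1}\,\max_U\Bigl(J^{-1}\sum_{x\in U}\1{D(x)}-\bigl(2\pi s^d+\log(8d^2)\bigr)k\Bigr)^+
\]
has the required tail.
A connected set $\Gamma$ is covered by a lattice walk in $\Gamma$ with at most $2\#\Gamma$ vertices.
It therefore meets at most $2^d(1+2\#\Gamma/s)$ cubes, and the lemma follows.
\end{proof}

\subsection{A Harnack inequality}
Define
\begin{align*}
 Lf(y)&:=e^\lambda\deg(y)f(y)-\sum_{b\sim y}f(b),\\
 \fE(f,g)&:=\sum_{\{a,b\}\text{ open}}\bigl\{(f(a)-f(b))(g(a)-g(b))+m\bigl(f(a)g(a)+f(b)g(b)\bigr)\bigr\}.
\end{align*}
Then $\fE(f,g)=\sum_yg(y)Lf(y)$ if $g$ has finite support, or if $f$ is summable and $g$ is bounded.
We abbreviate $\fE(f):=\fE(f,f)$, and $|\nabla_ef|:=|f(a)-f(b)|$ for $e=\{a,b\}$.

In this subsection $R\geq2$ is a power of two.
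Let $\cH(z,R)$ be the event that
\begin{enumerate}
\item[(H1)] $A(x,R)$ occurs for every $x\in B(z,13R)$, and
\item[(H2)] for every $r\in\{1,2,4,\dots,R\}$ and every connected $\Gamma\subset B(z,13R)$ with $\#\Gamma=R$, the event $A(x,r)$ fails for at most $C_0r^{-4d}R$ points $x\in\Gamma$.
\end{enumerate}
It depends only on the edges of $B(z,17R)$.
The constant $C_0$ is fixed by the next lemma.

\begin{lem}\label{lem:H}
There is $C_0=C_0(d,p_0)$ such that $\P_p(\cH(z,R)^c)\leq Ce^{-cR^c}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:A}, outside an event of the stated probability, $A(x,r)$ occurs for all $x\in B(z,13R)$ and all powers of two $r\in(R^{1/(10d)},R]$.
For $r\leq R^{1/(10d)}$, apply Lemma~\ref{lem:animal} to the events $A(x,r)^c$, which have range $4r$, with $s=r^{5d}\leq\sqrt R$.
Here $\pi s^d\leq C$ by Lemma~\ref{lem:A}.
On $\{Y\leq\sqrt R\}$ the resulting bound is at most $Cr^{-4d}R$.
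A union bound over $r$ and $x_0\in B(z,13R)$ completes the proof.
\end{proof}

\begin{prop}\label{prop:harnack}
Suppose that $\omega\in\cH(z,R)$ and $2dmR^2\leq1$.
Let $\cC$ be an open cluster of diameter at least $2R$, and let $u:\cC\to(0,\infty)$ satisfy $Lu=0$ on $\cC\cap B(z,30R)$.
Then $u(y)\leq R^Cu(y')$ for all $y,y'\in\cC\cap B(z,4R)$.
\end{prop}
\begin{proof}
We may assume that $\cC$ meets $B(z,4R)$.
Put $f:=\log u$. Sums over open edges are restricted to $\cC$ in this proof.

\emph{Step 1: the energy of $f$.}
For a finitely supported function $\chi$, expanding the square gives
\[
 \fE(\chi)-\fE(u,\chi^2/u)=\sum_{\{a,b\}\text{ open}}u(a)u(b)\Bigl(\frac{\chi(a)}{u(a)}-\frac{\chi(b)}{u(b)}\Bigr)^2.
\]
Let $y\in B(z,5R)$ and $1\leq t\leq12R$.
Take $\chi$ equal to one on $B(y,t)$ and decreasing linearly to zero at distance $2t$ from $y$.
Then $\fE(u,\chi^2/u)=0$ and $\fE(\chi)\leq C(t^{d-2}+mt^d)\leq Ct^{d-2}$.
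An edge $e$ of $B(y,t)$ contributes $4\sinh^2(|\nabla_ef|/2)\geq|\nabla_ef|^2$ to the right side. Therefore
\begin{align}\label{eq:cacc}
 \sum_{e\subset B(y,t)\text{ open}}|\nabla_ef|^2\leq Ct^{d-2}.
\end{align}

\emph{Step 2: extension to the lattice.}
Every vertex of $\cC$ has an $R$-arm.
By (H1) and \eqref{eq:overlap}, $\cK(x,R)\subset\cC$ for all $x\in B(z,13R)$.
For such $x$, let $r_x$ be the least $r\in\{2,4,\dots,R\}$ such that $A(x,r),A(x,2r),\dots,A(x,R)$ all occur.
By \eqref{eq:overlap} again, $\cK(x,r_x)\subset\cC$.
So a closest point $x^*$ to $x$ in $\cC$ lies in $B(x,r_x)$.
Put $\bar f(x):=f(x^*)$.
If $x'$ is a lattice neighbor of $x$, then $x'^*\in B(x,r_x+2)\subset B(x,2r_x)$, and (A2) gives
\begin{align}\label{eq:ext}
 |\bar f(x)-\bar f(x')|\leq\sum_{e\subset B(x,4r_x)\text{ open}}|\nabla_ef|.
\end{align}

\emph{Step 3: averages over connected sets.}
For $y\in B(z,5R)$ and $s\in\{1,2,4,\dots,8R\}$, let
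\[
 J_s(y):=s^{1-d}\sum_{e\subset B(y,s)}|\nabla_e\bar f|,\qquad n_r(y,s):=\#\{x\in B(y,s):r_x=r\},
\]
where the first sum is over all lattice edges.
Insert \eqref{eq:ext} and group the pairs $(x,e)$ by the value $r$ of $r_x$.
There are at most $Cr^dn_r(y,s)$ pairs in a group, and each edge occurs in at most $Cr^d$ of them.
Schwarz's inequality and \eqref{eq:cacc} with $t=s+4r\leq5sr$ yield
\begin{align}\label{eq:J}
 J_s(y)\leq Cs^{1-d}\sum_r\bigl(r^dn_r(y,s)\bigr)^{1/2}\bigl(r^{2d}s^{d-2}\bigr)^{1/2}
 =C\sum_rr^{3d/2}\Bigl(\frac{n_r(y,s)}{s^d}\Bigr)^{1/2}.
\end{align}
By the $\ell^1$-Poincar\'e inequality for cubes, the mean of $|\bar f(a)-\bar f(b)|$ over $a,b\in B(y,s)$ is at most $CJ_s(y)$.
Let $f_0$ be the mean of $\bar f$ on $B(z,R)$.
Comparing successive means along $\{y\},B(y,1),B(y,2),\dots,B(y,8R),B(z,R)$, we get $|\bar f(y)-f_0|\leq C\sum_sJ_s(y)$.

Now let $\Gamma\subset B(z,5R)$ be connected with $\#\Gamma=R$.
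If $r_x=r>2$, then $A(x,r/2)$ fails.
Hence (H2), applied to the translates of $\Gamma$, gives
\[
 \sum_{y\in\Gamma}n_r(y,s)=\sum_{h\in B(0,s)}\#\{x\in\Gamma+h:r_x=r\}\leq Cs^dr^{-4d}R.
\]
For $r=2$ this bound is trivial.
Averaging \eqref{eq:J} over $y\in\Gamma$ and using Jensen's inequality, we obtain
\begin{align}\label{eq:avg}
 \frac1R\sum_{y\in\Gamma}|\bar f(y)-f_0|\leq C\sum_s\sum_rr^{-d/2}\leq C\log R,
\end{align}
since $r$ and $s$ run over powers of two.

\emph{Step 4: the maximum principle.}
Let $y,y'\in\cC\cap B(z,4R)$.
Because $m>0$, each vertex of $\cC\cap B(z,30R)$ has an open neighbor at which $u$ is strictly larger.
So there is a connected set $\Gamma^+\subset\cC$ with $R$ vertices that contains $y$ and on which $u\geq u(y)$.

Let $S$ be the component of $y'$ in the open subgraph of $\{u\leq2u(y')\}$.
Suppose that $\#S<R$, and put $h:=(2u(y')-u)\1{S}$.
On each open edge $\{a,b\}$ we have $(h(a)-h(b))^2\leq-(u(a)-u(b))(h(a)-h(b))$.
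Since $\fE(u,h)=0$ and $uh\leq u(y')^2$,
\[
 \sum_{e\text{ open}}|\nabla_eh|^2\leq m\sum_{a\in S}\deg(a)u(a)h(a)\leq2dm\,\#S\,u(y')^2.
\]
An open path with at most $\#S$ edges joins $y'$ to $\cC\setminus S$, so the left side is at least $u(y')^2/\#S$.
This contradicts $2dmR^2\leq1$.
Hence $S$ contains a connected set $\Gamma^-\ni y'$ with $R$ vertices.

Both sets $\Gamma^\pm$ lie in $\cC\cap B(z,5R)$, where $\bar f=f$.
By \eqref{eq:avg}, $f(y)\leq f_0+C\log R$ and $f(y')+\log2\geq f_0-C\log R$.
\end{proof}

We now arrange these events around an annulus.
Let $\Sigma:=\{y\in\Z^d:\|y-z\|_\infty=20R\}$ and
\[
 \cG(z,R):=\bigcap_{y\in\Sigma}\cH(y,R).
\]
On this event, let $\cK$ be the union of the graphs $\cK(y,R)$, $y\in\Sigma$.
It lies in $B(z,24R)\setminus B(z,15R)$.
Both $\cG(z,R)$ and $\cK$ are determined by the edges of $B(z,37R)\setminus B(z,2R)$.
By Lemma~\ref{lem:H},
\begin{align}\label{eq:G}
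 \P_p(\cG(z,R)^c)\leq Ce^{-cR^c}.
\end{align}

\begin{lem}\label{lem:K}
On $\cG(z,R)$, the graph $\cK$ is open and connected, and it contains each vertex of $\Sigma$ that has an $R$-arm.
Suppose also that $2dmR^2\leq1$, that $u$ is positive on the open cluster of $\cK$, and that $Lu=0$ on $B(z,50R)$.
Then $\max_\cK u\leq R^C\min_\cK u$.
\end{lem}
\begin{proof}
Since $d\geq2$, any two points of $\Sigma$ are linked by a chain of at most $C$ points of $\Sigma$ with consecutive distances at most $R$.
The lemma follows from \eqref{eq:overlap} and from Proposition~\ref{prop:harnack} applied at the points of the chain.
\end{proof}

\subsection{Modification of the travel cost}\label{subsect:modify}
For an open path $\gamma=(x_0,\dots,x_j)$ in $\cO$, not necessarily self-avoiding, put $|\gamma|:=j+1$ and
\[
 W(\gamma):=\prod_{i=0}^j\frac{e^{-\lambda}}{\deg(x_i)}.
\]
Let $G(a,b)$ be the total weight of the open paths from $a$ to $b$; it is zero unless $a,b\in\cO$.
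This is the symmetric Green function
\[
 G(a,b)=\sum_{j\geq0}e^{-\lambda(j+1)}\frac{P_\omega^a(X_j=b)}{\deg(b)}.
\]
The Markov property gives the following facts for $a,b,y\in\cO$.
\begin{enumerate}
\item[(G1)] $LG(\cdot,b)=\1{\{b\}}$, $G(a,b)=e^{-a_\lambda(a,b)}G(b,b)$ and $G(a,b)G(y,y)\geq G(a,y)G(y,b)$.
\item[(G2)] The paths from $a$ with at least $j$ steps have total weight at most $e^{-\lambda j}/m$.
\item[(G3)] If $a\sim b$, then $G(a,y)\leq2de^\lambda G(b,y)$.
If an open path in a finite set $U$ joins $a$ to $b$, then $G(a,b)\geq(2de^\lambda)^{-\#U}$.
\end{enumerate}

Fix $\lambda>0$, $x\in\Z^d\setminus\{0\}$ and $M\geq\lambda$.
From now on, ``large $n$'' and $o(n)$ may depend on $d,p_0,\lambda,x,M$, but not on $p$ or $\omega$.
Set
\[
 R_k:=64^k,\qquad k_n:=\lceil\sqrt{\log n}\,\rceil,\qquad\ell:=R_{k_n}.
\]
Every power of $\ell$ is $o(n)$, while $e^{-c\ell^c}$ decays faster than every power of $n$.
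With $S_0:=B(0,\ell)$ and $S_1:=B(nx,\ell)$, define
\[
 Z:=\sum_{a\in S_0}\sum_{b\in S_1}G(a,b),\qquad\hZ:=Z+e^{-Mn},\qquad F:=-\log\hZ.
\]
By (G2), for large $n$,
\begin{align}\label{eq:F}
 \lambda n/2\leq F\leq Mn.
\end{align}
Let $\omega^e$ and $\omega_e$ be the configuration $\omega$ with the edge $e$ made open and closed, respectively.
Put $\Delta_eF:=F(\omega^e)-F(\omega_e)$.

\begin{prop}\label{prop:modify}
For each $p\in[p_0,1]$, $\E_p[F]/n\to\min\{\alpha_\lambda^p(x),M\}$ as $n\to\infty$.
For large $n$,
\begin{align}\label{eq:crude}
 \sum_e\sup_\omega|\Delta_eF|\leq n^{d+2}\qquad\text{and}\qquad\frac{d}{dp}\E_p[F]=\sum_e\E_p[\Delta_eF].
\end{align}
\end{prop}
\begin{proof}
With probability tending to one, $S_0$ and $S_1$ meet $\cC_\infty$, and $A(0,d\ell)$ and $A(nx,d\ell)$ occur.
On this event, each vertex of $S_0$ that is joined to $S_1$ is joined to $[0]$ within $B(0,4d\ell)$.
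The analogous statement holds for $S_1$ and $[nx]$.
By (G1)--(G3), $|\log Z+a_\lambda([0],[nx])|\leq C_\lambda\ell^d$.
The first assertion follows from Proposition~\ref{prop:known}-(1) and \eqref{eq:F}.

Changing edges at distance at least $t$ from $S_0$ affects only paths with at least $t$ steps.
By (G2) and \eqref{eq:F}, it changes $F$ by at most $\min\{Mn,\#S_0\,e^{Mn-\lambda t}/m\}$.
This gives the first part of \eqref{eq:crude}.
For the second part, apply Russo's formula to $F$ with all edges outside $B(0,t)$ closed, and let $t\to\infty$.
The same bound shows that the expectations and their derivatives converge uniformly in $p$.
\end{proof}

\section{Lipschitz estimate for the Lyapunov exponent}\label{sect:lyap}
Theorem~\ref{thm:lyap} is a consequence of the following bounds on the total influence.

\begin{thm}\label{thm:infl}
For large $n$ and all $p\in[p_0,1]$,
\begin{align}
 \sum_e\E_p[|\Delta_eF|]&\leq C\,\E_p[F],\label{eq:infl1}\\
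 \sum_e\E_p[(\Delta_eF)^+]&\leq\frac{C}{1+\lambda}\,\E_p[F].\label{eq:infl2}
\end{align}
\end{thm}

We deduce Theorem~\ref{thm:lyap} now, and prove Theorem~\ref{thm:infl} in the rest of the section.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lyap}]
By homogeneity and continuity of norms, we may take $x\in\Z^d\setminus\{0\}$.
Choose $M$ larger than $\lambda$, $\alpha_\lambda^p(x)$ and $\alpha_\lambda^q(x)$.
By \eqref{eq:crude} and Theorem~\ref{thm:infl}, the derivative of $t\mapsto\log\E_t[F]$ on $[p_0,1]$ lies between $-C$ and $C/(1+\lambda)$.
Integrate from $p$ to $q$, let $n\to\infty$, and use Proposition~\ref{prop:modify}.
\end{proof}

\subsection{Length and entropy of the paths}
For open paths $\gamma$ from $S_0$ to $S_1$, set $Q(\gamma):=W(\gamma)/\hZ$.
This measure has total mass at most one.
Let
\[
 u:=\sum_{a\in S_0}G(a,\cdot),\qquad v:=\sum_{b\in S_1}G(b,\cdot).
\]
These functions are summable and bounded by $1/m$.
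Each is either positive or identically zero on any given open cluster.
Moreover $Lu=\1{S_0\cap\cO}$, $Lv=\1{S_1\cap\cO}$ and $Z=\sum_{S_1}u=\sum_{S_0}v$.
Define
\[
 \kappa(y):=u(y)v(y)\biggl\{m+\sum_{b\sim y}\Bigl(\frac{u(b)}{u(y)}-1\Bigr)^2+\sum_{b\sim y}\Bigl(\frac{v(b)}{v(y)}-1\Bigr)^2\biggr\}
\]
if $u(y)v(y)>0$, and $\kappa(y):=0$ otherwise.
The ratio $\kappa/\hZ$ is the local entropy mentioned in the introduction.
A subscript will indicate the configuration when necessary.

\begin{lem}\label{lem:cost}
For large $n$, the following hold in every configuration.
\begin{enumerate}
\item $\lambda\sum_\gamma Q(\gamma)|\gamma|\leq CF$.
\item If $m\leq1$, then $\sum_y\kappa(y)/\hZ\leq CF$.
\item If $m\leq1$ and $y\notin S_0\cup S_1$, then $\kappa(y)\leq CZ$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $Z>0$.
Since $t\log(1/t)\leq1$, \eqref{eq:F} shows that for $1\leq\beta\leq C_\lambda\#S_0$,
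\begin{align}\label{eq:absorb}
 \frac{Z}{\hZ}\log\frac{\beta}{Z}\leq1+\log\beta+F\leq2F.
\end{align}

(1) Jensen's inequality and (G2) with killing rate $\lambda/2$ give
\[
 \frac\lambda2\sum_\gamma\frac{W(\gamma)}{Z}|\gamma|\leq\log\sum_\gamma\frac{W(\gamma)e^{\lambda|\gamma|/2}}{Z}\leq\log\frac{\#S_0}{(e^{\lambda/2}-1)Z}.
\]
Now apply \eqref{eq:absorb}.

(2) In this part, $y$ ranges over $\{uv>0\}$, which is a union of open clusters.
All sums converge absolutely, by (G3) and because $u$ is summable and $v\log v$ is bounded.
Rearranging the sum, we find
\begin{align*}
 \sum_y\sum_{b\sim y}u(y)v(b)\log\frac{v(b)}{v(y)}
 &=\sum_y(uLv-vLu)(y)\log v(y)\\
 &=\sum_{y\in S_1}u(y)\log v(y)-\sum_{y\in S_0}v(y)\log v(y)\\
 &\leq Z\log\frac1m+Z\log\frac{\#S_0}{Z}.
\end{align*}
The last step uses $v\leq1/m$ and the concavity of $-t\log t$.
Add the identity $\sum_yu(y)Lv(y)=Z$.
With $\phi(t):=t\log t-t+1$, this gives
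\[
 \sum_y\sum_{b\sim y}u(y)v(y)\Bigl\{\phi\Bigl(\frac{v(b)}{v(y)}\Bigr)+m\Bigr\}\leq Z\Bigl(1+\log\frac{\#S_0}{mZ}\Bigr).
\]
By (G3), $v(b)/v(y)\leq4d$, and $\phi(t)\geq c(t-1)^2$ on $(0,4d]$.
The same argument applies with $u$ and $v$ exchanged.
Adding the two estimates and using \eqref{eq:absorb} proves (2).

(3) Assume $u(y)v(y)>0$ and put $g:=G(y,y)\geq1/(4d)$.
By (G1),
\[
 m\deg(y)g+\sum_{b\sim y}(g-G(b,y))=1,
\]
and every term is nonnegative.
Thus $m\deg(y)\leq1/g$, and $u(b)/u(y)\geq G(b,y)/g\geq1-1/g$ for $b\sim y$.
Since $Lu(y)=0$, we also have $\sum_{b\sim y}(u(b)/u(y)-1)=m\deg(y)\leq1/g$.
Hence $|u(b)/u(y)-1|\leq2d/g$, and the same bound holds for $v$.
Finally, (G1) gives $u(y)v(y)\leq gZ$.
So $\kappa(y)\leq gZ(m+Cg^{-2})\leq CZ$.
\end{proof}

\subsection{Influence of an edge at small scales}
The important feature of the next proposition is that the configuration $\omega'$ is arbitrary inside $B(z,R)$.

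\begin{prop}\label{prop:small}
Suppose that $\omega\in\cG(z,R)$, that $2dmR^2\leq1$, and that $B(z,50R)$ is disjoint from $S_0\cup S_1$.
Let $e$ be an edge of $B(z,R)$, and let $\omega'$ agree with $\omega$ except on edges of $B(z,R)$.
Then
\[
 |\Delta_eF(\omega)|\leq R^C\sum_{y\in B(z,24R)}\frac{\kappa_{\omega'}(y)}{\hZ_{\omega'}}.
\]
\end{prop}
\begin{proof}
Let $\Omega'$ be the set of configurations that agree with $\omega$ except on edges of $B(z,R)$.
All of them belong to $\cG(z,R)$ and have the same graph $\cK$.
Let $V$ be the set of vertices joined to $B(z,R)$ by a path that avoids $\cK$ and is open in the maximal element of $\Omega'$.
A vertex of $V\cap\Sigma$ would have an $R$-arm and so belong to $\cK$.
Therefore $B(z,R)\subset V\subset B(z,20R)$.

For $\eta\in\Omega'$, write $\fE_\eta=\fE_\eta^{\rm in}+\fE^{\rm out}$, where $\fE_\eta^{\rm in}$ is the contribution of the open edges with both endpoints in $V\cup\cK$.
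The remaining open edges have no endpoint in $V$ and do not depend on $\eta$.
Let $N(f)^2$ be the contribution of the edges of the graph $\cK$ to $\fE_\eta(f)$.
Fix a vertex $o\in\cK$, and let $\tilde f$ equal $f(o)$ on $V$ and $f$ elsewhere.
Replacing $f$ by $\tilde f$ does not affect $\fE^{\rm out}$.
Since $\cK$ is connected and $\#(V\cup\cK)\leq CR^d$,
\[
 N(f)^2\leq\fE_\eta^{\rm in}(f),\qquad\fE_\eta^{\rm in}(\tilde f)\leq CR^{2d}N(f)^2.
\]
If $f$ is $u_\eta$ or $v_\eta$, then $\fE_\eta(f,f-\tilde f)=0$, because $f-\tilde f$ is supported in $V$.
Hence $\fE_\eta^{\rm in}(f)=\fE_\eta^{\rm in}(f,\tilde f)$, and so $\fE_\eta^{\rm in}(f)\leq\fE_\eta^{\rm in}(\tilde f)$.
For these two choices of $f$ and every $g$, we conclude that
\begin{align}\label{eq:in}
 N(f)^2\leq\fE_\eta^{\rm in}(f,\tilde f),\qquad|\fE_\eta^{\rm in}(f,\tilde g)|\leq CR^{2d}N(f)N(g).
\end{align}

Let $\eta,\eta'\in\Omega'$ and $h:=u_{\eta'}-u_\eta$.
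Both $\fE_{\eta'}(u_{\eta'},\tilde h)$ and $\fE_\eta(u_\eta,\tilde h)$ equal the sum of $h$ over $S_0\cap\cO$.
Their equality can be written as
\[
 \fE^{\rm out}(h)+\fE_{\eta'}^{\rm in}(u_{\eta'},\tilde u_{\eta'})+\fE_\eta^{\rm in}(u_\eta,\tilde u_\eta)
 =\fE_{\eta'}^{\rm in}(u_{\eta'},\tilde u_\eta)+\fE_\eta^{\rm in}(u_\eta,\tilde u_{\eta'}).
\]
By \eqref{eq:in}, $N(u_{\eta'})\leq CR^{2d}N(u_\eta)$.
The same holds for $v$.
Next, $Z_\eta=\fE_{\eta'}(v_{\eta'},\tilde u_\eta)$ and $Z_{\eta'}=\fE_\eta(u_\eta,\tilde v_{\eta'})$.
The terms $\fE^{\rm out}$ cancel in the difference, so
\begin{align}\label{eq:ZZ}
 |Z_\eta-Z_{\eta'}|\leq CR^{2d}N(u_\eta)N(v_{\eta'})\leq R^CN(u_{\eta''})N(v_{\eta''})
\end{align}
for every $\eta''\in\Omega'$.

We claim that, in every configuration of $\Omega'$,
\begin{align}\label{eq:NN}
 N(u)N(v)\leq R^C\sum_{y\in\cK}\kappa(y).
\end{align}
This is trivial if $u$ or $v$ vanishes on $\cK$.
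Otherwise, the definition of $\kappa$ gives
\[
 N(f)^2\leq C\,\frac{(\max_\cK f)^2}{\min_\cK u\,\min_\cK v}\sum_{y\in\cK}\kappa(y),\qquad f\in\{u,v\},
\]
and \eqref{eq:NN} follows from Lemma~\ref{lem:K}.

Take $\eta''=\eta$ in \eqref{eq:ZZ}.
By \eqref{eq:NN} and Lemma~\ref{lem:cost}-(3), we get $\hZ_{\eta'}\leq R^C\hZ_\eta$ for all $\eta,\eta'\in\Omega'$.
Consequently,
\[
 |\Delta_eF(\omega)|\leq\frac{|Z_{\omega^e}-Z_{\omega_e}|}{\min\{\hZ_{\omega^e},\hZ_{\omega_e}\}}\leq R^C\,\frac{|Z_{\omega^e}-Z_{\omega_e}|}{\hZ_{\omega'}}.
\]
Now use \eqref{eq:ZZ} and \eqref{eq:NN} with $\eta''=\omega'$.
\end{proof}

\subsection{Influence of an edge at large scales}
For a finite set $U$, cut each path at its first and last visits to $U$.
This gives
\begin{align}\label{eq:cut}
 Z=Z^\circ+\sum_{a,b\in U}\psi_0(a)G(a,b)\psi_1(b).
\end{align}
Here $Z^\circ$ is the weight of the paths avoiding $U$.
The factor $\psi_i(a)$ is $\1{S_i}(a)$ plus the weight of the paths that avoid $U$ and join $S_i$ to an open neighbor of $a$.
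None of $Z^\circ,\psi_0,\psi_1$ depends on the edges of $U$.
We write $Q(U)$ for the $Q$-mass of the paths that visit $U$.

\begin{prop}\label{prop:large}
For large $n$, the following hold.
\begin{enumerate}
\item For every edge $e=\{a,b\}$, $\Delta_eF\leq4d^2(1+1/m)\,Q_{\omega^e}(\{a,b\})$.
\item Suppose that $\omega\in\cG(z,R)$, that $2dmR^2>1$, and that $B(z,50R)$ is disjoint from $S_0\cup S_1$.
Then every edge $e$ of $B(z,R)$ satisfies
\[
 |\Delta_eF|\leq C(1+\lambda)R^d\,Q_{\omega^e}(B(z,20R)).
\]
\item Let $e$ be an edge of $B(0,64\ell)$.
If $\omega\in\cG(0,64\ell)$ and $S_0$ is joined to infinity in $\omega_e$, then $|\Delta_eF|\leq C_\lambda\ell^d$.
The same holds with $0,S_0$ replaced by $nx,S_1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $y,y'\in\{a,b\}$, (G2) and (G3) give
\[
 G_{\omega_e}(y,y')\leq\frac{e^{-\lambda\|y-y'\|_1}}{m}\leq\frac{4d^2e^\lambda}{m}\,G_{\omega^e}(y,y').
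\]
By \eqref{eq:cut} with $U=\{a,b\}$, we have $\hZ_{\omega_e}/\hZ_{\omega^e}\leq1+4d^2(1+1/m)Q_{\omega^e}(U)$.
Take logarithms.

(2) Since $1/m<2dR^2$, the bound on $\Delta_eF$ from above follows from (1).
For the bound from below, use \eqref{eq:cut} with $U=B(z,20R)$.
If $\psi_0(a)\psi_1(b)>0$, then $a$ and $b$ lie on $\Sigma$ and have $R$-arms, so they belong to $\cK$.
Therefore
\[
 G_{\omega_e}(a,b)\geq(2de^\lambda)^{-\#\cK}\geq e^{-T}G_{\omega^e}(a,b),\qquad T:=C(1+\lambda)R^d,
\]
where we used $G_{\omega^e}(a,b)\leq1/m<2dR^2$.
With $\theta:=Q_{\omega^e}(U)\in[0,1]$, convexity gives
\[
 \hZ_{\omega_e}/\hZ_{\omega^e}\geq1-\theta+\theta e^{-T}\geq e^{-T\theta}.
\]

(3) Again (1) gives the bound from above.
Put $R:=64\ell$ and $U:=B(0,20R)$.
In \eqref{eq:cut} we now have $Z^\circ=0$ and $\psi_0=\1{S_0}$, and $\psi_1$ is supported in $\cK$.
An infinite $\omega_e$-open path from $S_0$ meets $\cK$ when it first hits $\Sigma$.
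So for $b\in\cK$,
\[
 \sum_{a\in S_0}G_{\omega_e}(a,b)\geq(2de^\lambda)^{-\#B(0,24R)},\qquad\sum_{a\in S_0}G_{\omega^e}(a,b)\leq\frac1m.
\]
Hence $\hZ_{\omega_e}\geq e^{-C_\lambda\ell^d}\hZ_{\omega^e}$.
The argument near $nx$ is symmetric.
\end{proof}

\subsection{Summation of the influences}

\begin{proof}[\bf Proof of \eqref{eq:infl1} in Theorem~\ref{thm:infl}]
By \eqref{eq:F}, terms of size $o(n)$ can be absorbed in $\E_p[F]$.
For each edge $e$, let $z_e$ be its lexicographically smaller endpoint.

First suppose that $z_e\in B(0,51\ell)\cup B(nx,51\ell)$; there are at most $C\ell^d$ such edges.
By monotonicity in $p$, the probability that $S_0$ is not joined to infinity in $\omega_e$ is at most $(1-p_0)^{-1}\P_{p_0}(S_0\cap\cC_\infty=\emptyset)$, and likewise for $S_1$.
By Lemma~\ref{lem:A} and \eqref{eq:G}, the hypothesis of Proposition~\ref{prop:large}-(3) therefore fails with probability at most $Ce^{-c\ell^c}$.
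In view of \eqref{eq:crude}, these edges contribute $o(n)$.

From now on, $e$ ranges over the other edges.
For them, $B(z_e,50\ell)$ is disjoint from $S_0\cup S_1$.
Let $D_1(z)$ be the sure event, and put $D_k(z):=\cG(z,R_{k-1})^c$ for $k\geq2$.
The event $D_k(z)$ depends only on the edges of $B(z,R_k)$, and not on the edges at $z$.
By \eqref{eq:G}, its probability is at most $\pi_k:=Ce^{-cR_k^c}$.
By \eqref{eq:G} and \eqref{eq:crude}, the events $\cG(z_e,\ell)^c$ contribute $o(n)$ in total.
Considering the first $k$ for which $\cG(z_e,R_k)$ occurs, we see that it remains to bound $\sum_{k=1}^{k_n}T_k$, where
\[
 T_k:=\sum_e\E_p\bigl[|\Delta_eF|\,\1{\cG(z_e,R_k)}\1{D_k(z_e)}\bigr].
\]
Fix $k$ and write $R=R_k$.

\emph{Case 1: $2dmR^2\leq1$.}
For each $e$, obtain $\omega'$ from $\omega$ by independently resampling the edges of $B(z_e,R)$.
Then $\omega'$ has law $\P_p$ and is independent of the event $\{\omega\in D_k(z_e)\}$.
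Proposition~\ref{prop:small} and Lemma~\ref{lem:cost}-(2) give
\begin{align}\label{eq:T1}
 T_k\leq R^C\pi_k\sum_e\sum_{y\in B(z_e,24R)}\E_p\biggl[\frac{\kappa(y)}{\hZ}\biggr]\leq R^C\pi_k\,\E_p[F]\leq\frac CR\,\E_p[F].
\end{align}

\emph{Case 2: $2dmR^2>1$.}
For $f\geq0$ we have $\E_p[f(\omega^e)]\leq p_0^{-1}\E_p[f]$, and $D_k(z_e)$ does not depend on $e$.
So Proposition~\ref{prop:large}-(2) yields
\[
 T_k\leq C(1+\lambda)R^d\,\E_p\biggl[\sum_\gamma Q(\gamma)\sum_{z\in\Gamma(\gamma)}\1{D_k(z)}\biggr],
 \qquad\Gamma(\gamma):=S_0\cup\bigcup_{y\in\gamma}B(y,20R).
\]
The set $\Gamma(\gamma)$ is connected, contains $0$, and has at most $\#S_0+CR^d|\gamma|$ vertices.
Apply Lemma~\ref{lem:animal} with $r=R$ and $s=R^{3d+3}$, noting that $\pi_ks^d\leq C$.
Since $Q$ has mass at most one and $\E_p[Y]\leq1$,
\[
 T_k\leq\frac{C(1+\lambda)}{R^3}\,\E_p\biggl[\sum_\gamma Q(\gamma)|\gamma|\biggr]+C_\lambda\ell^{3d}.
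\]
In the present case, $(1+\lambda)/\lambda\leq2+1/m\leq CR^2$.
Hence Lemma~\ref{lem:cost}-(1) gives
\begin{align}\label{eq:T2}
 T_k\leq\frac CR\,\E_p[F]+C_\lambda\ell^{3d}.
\end{align}
Summing \eqref{eq:T1} and \eqref{eq:T2} over $k\leq k_n$ proves \eqref{eq:infl1}.
\end{proof}

\begin{proof}[\bf Proof of \eqref{eq:infl2} in Theorem~\ref{thm:infl}]
For $\lambda\leq1$ this follows from \eqref{eq:infl1}.
For $\lambda>1$, Proposition~\ref{prop:large}-(1) and Lemma~\ref{lem:cost}-(1) give
\[
 \sum_e\E_p[(\Delta_eF)^+]\leq C\sum_{e=\{a,b\}}\E_p[Q(\{a,b\})]\leq C\,\E_p\biggl[\sum_\gamma Q(\gamma)|\gamma|\biggr]\leq\frac C\lambda\,\E_p[F].\qedhere
\]
\end{proof}

\section{Lipschitz estimate for the rate function}\label{sect:rate}

\subsection{Proof of Theorem~\ref{thm:rate}}
We begin with the orders of magnitude of $\alpha_\lambda^p$ and $I^p$.

\begin{lem}\label{lem:size}
For $p\in[p_0,1]$, $\lambda>0$ and $x\in\R^d$,
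\begin{align}\label{eq:size}
 c(\sqrt\lambda+\lambda)\|x\|_1\leq\alpha_\lambda^p(x)\leq C(\sqrt\lambda+\lambda)\|x\|_1.
\end{align}
Moreover $I^p(x)\geq c\|x\|_1^2$, and $I^p(x)\leq C\|x\|_1^2$ if $\mu^p(x)\leq1$.
Finally, $\alpha_\lambda^p(x)>\lambda$ implies $\min\{\sqrt\lambda,1\}\leq C\|x\|_1$.
\end{lem}
\begin{proof}
For $p=1$ we have the classical formula $\cosh\alpha_\lambda^1(\xi_1)=1+dm$; see \cite{Zer98}.
It expresses that $\exp\{\alpha_\lambda^1(\xi_1)X_j\cdot\xi_1-\lambda j\}$ is a martingale.
Thus $\alpha_\lambda^1(\xi_1)$ is comparable to $\sqrt\lambda+\lambda$.
The symmetries of the norm give $\alpha_\lambda^1(\xi_1)\|x\|_\infty\leq\alpha_\lambda^1(x)\leq\alpha_\lambda^1(\xi_1)\|x\|_1$.
So \eqref{eq:size} follows from Theorem~\ref{thm:lyap} with $q=1$.

The lower bound on $I^p$ follows by optimizing in \eqref{eq:rate}.
If $\|x\|_1$ is below a small constant, \eqref{eq:size} gives $\alpha_\lambda^p(x)-\lambda\leq C\sqrt\lambda\|x\|_1-\lambda/2$, which implies the last two assertions.
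Otherwise the last assertion is trivial, and the upper bound on $I^p$ follows from Proposition~\ref{prop:known}-(3).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}]
Let $\delta:=q-p$ and $x\neq0$.
By Theorem~\ref{thm:lyap}, $\alpha_\lambda^p(e^{-C\delta}x)\leq\alpha_\lambda^q(x)$ for all $\lambda$.
This gives the first inequality of \eqref{eq:sandwich}.

Theorem~\ref{thm:lyap} and \eqref{eq:size} also give
\[
 \alpha_\lambda^q(x)\leq\alpha_\lambda^p(x)+C\delta\min\{\sqrt\lambda,1\}\|x\|_1.
\]
Since $I^q(x)>0$, the supremum defining it may be restricted to those $\lambda$ with $\alpha_\lambda^q(x)>\lambda$.
By Lemma~\ref{lem:size},
\begin{align}\label{eq:oneside}
 I^q(x)\leq I^p(x)+C\delta\|x\|_1^2\leq e^{C\delta}I^p(x).
\end{align}

Now suppose that $\mu^p(x)\leq1-\epsilon$, so that $\mu^p((1+\epsilon)x)\leq1$.
The function $t\mapsto I^p(tx)$ is convex and nonnegative. Hence
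\[
 I^p(x)-I^q(x)\leq I^p(x)-I^p(e^{-C\delta}x)\leq\frac{1-e^{-C\delta}}{\epsilon}\,I^p((1+\epsilon)x)\leq\frac{C\delta}{\epsilon}\|x\|_1^2.
\]
Together with \eqref{eq:oneside}, this proves \eqref{eq:lip}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:rate}]
If $\mu^p(x)<1$, then by \eqref{eq:mu} there is $\epsilon>0$ with $\mu^{p'}(x')\leq1-\epsilon$ for all $(p',x')$ near $(p,x)$.
On such a neighborhood, the Lipschitz bound in $p'$ is \eqref{eq:lip}.
The functions $I^{p'}$ are convex there, with values in $[0,\log(2d)]$.
So they are uniformly Lipschitz in $x'$ on a smaller neighborhood.

For any $x$, the map $p\mapsto I^p(x)$ is a supremum of continuous functions and is thus lower semicontinuous.
This gives continuity where $I^p(x)=\infty$, that is, where $\mu^p(x)>1$.
Combined with the second inequality of \eqref{eq:sandwich}, it gives right-continuity everywhere.
\end{proof}

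\subsection{Behavior near the boundary of the effective domain}
Theorem~\ref{thm:sharp} holds because the boundary moves with $p$ and the rate function has infinite slope there.

\begin{lem}\label{lem:steep}
There is $t_0=t_0(d)>0$ such that if $\mu^p(y)=1$ and $0<t\leq t_0$, then
\[
 I^p((1-t)y)\leq I^p(y)-\frac t4\log\frac1t.
\]
\end{lem}
\begin{proof}
Grouping paths according to their loop-erasure $(x_0,\dots,x_j)$, we obtain
\[
 G(a,b)=\sum_{(x_0,\dots,x_j)}\prod_{i=0}^j\frac{e^{-\lambda}h_i(\lambda)}{\deg(x_i)}.
\]
The sum is over the self-avoiding open paths from $a$ to $b$, and
\[
 h_i(\lambda):=\sum_{k\geq0}e^{-\lambda k}P_\omega^{x_i}\bigl(X_k=x_i,\ X_0,\dots,X_k\notin\{x_0,\dots,x_{i-1}\}\bigr).
\]
We have $1\leq h_i(\lambda)\leq(1-e^{-\lambda})^{-1}$.
For $i<j$, a step to $x_{i+1}$ and back shows that $h_i(\lambda)\geq1+e^{-2\lambda}/(4d^2)$.
Take $\lambda'$ so large that $e^{\lambda'-\lambda}(1-e^{-\lambda'})\geq1$, and put
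\[
 \rho:=e^{\lambda'-\lambda}(1-e^{-\lambda'})\bigl(1+e^{-2\lambda}/(4d^2)\bigr).
\]
Each term for the killing rate $\lambda$ is at least $\rho^j\geq\rho^{d_\omega(a,b)}$ times the corresponding term for $\lambda'$.
Therefore $\alpha_\lambda^p\leq\alpha_{\lambda'}^p-\mu^p\log\rho$ on $\Z^d$, and hence on $\R^d$.
Use $\alpha_{\lambda'}^p(y)\leq\lambda'+I^p(y)$ and let $\lambda'\to\infty$ to get
\[
 \alpha_\lambda^p(y)\leq\lambda+I^p(y)-\frac{e^{-2\lambda}}{8d^2}.
\]
For $t\leq1/2$, it follows that
\[
 I^p((1-t)y)\leq I^p(y)-\inf_{\lambda>0}\Bigl(t\lambda+\frac{e^{-2\lambda}}{16d^2}\Bigr).
\]
Distinguishing whether $\lambda\geq\frac14\log(1/t)$, we see that the infimum is at least $\frac t4\log(1/t)$ for small $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
There are at most $\binom{n+j}{j}(2d)^j$ self-avoiding paths from $0$ to $n\xi_1$ with $n+j$ steps.
Each is open with $\P_{p_0}$-probability at most $p_0^n$.
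If $\epsilon>0$ is small, the sum of these bounds over $j\leq\epsilon n$ decays exponentially in $n$.
So $\beta:=\log\mu^{p_0}(\xi_1)>0$, whereas $\mu^1(\xi_1)=1$.

Suppose that the supremum in the theorem is at most $K<\infty$.
By \eqref{eq:rate}, $I^p(sx)$ increases to $I^p(x)$ as $s\nearrow1$.
Hence $I^p(x)-I^q(x)\leq K(q-p)$ also when $\mu^p(x)=1$.
Given $N\geq1$, use \eqref{eq:mu} to choose $p_0=q_0<q_1<\dots<q_N=1$ with $\log\mu^{q_i}(\xi_1)=\beta(1-i/N)$.
Put $y_i:=\xi_1/\mu^{q_i}(\xi_1)$ and $t:=1-e^{-\beta/N}$, so that $y_{i-1}=(1-t)y_i$.
For large $N$, Lemma~\ref{lem:steep} gives
\[
 I^{q_i}(y_i)\geq I^{q_i}(y_{i-1})+\frac t4\log\frac1t\geq I^{q_{i-1}}(y_{i-1})-K(q_i-q_{i-1})+\frac t4\log\frac1t.
\]
Summing over $i$ and using $0\leq I^{q_i}(y_i)\leq\log(2d)$, we obtain
\[
 \frac{Nt}{4}\log\frac1t\leq\log(2d)+K(1-p_0).
\]
The left side tends to infinity with $N$, which is a contradiction.
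\end{proof}

\end{document}
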